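\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\uu}{\mathbf u}
\newcommand{\ww}{\mathbf w}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\Res}{Res}

\title{An elementary proof of the Tanabe--Yamada orbifold theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tanabe and Yamada proved that certain order-three orbifolds of lattice
vertex operator algebras, including one for the Leech lattice, are
rational and $C_2$-cofinite and have nine irreducible modules. We give a
short proof that uses no fusion rules, tensor categories or modular
invariance. The main step shows that every admissible module for a cyclic
orbifold of a simple vertex operator algebra of CFT type embeds in a sum
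of twisted modules. It needs no cofiniteness or rationality hypothesis,
and rests on the simultaneous diagonalization of commuting Euler operators.
\end{abstract}

\section{Introduction}

\begin{theorem}\label{main}
Let $L\ne0$ be a positive definite even unimodular lattice. Let $\tau$ be
an automorphism of $V_L$ of order $3$ that lifts a fixed-point-free
isometry of $L$. Then $V_L^\tau$ is simple, rational, $C_2$-cofinite and of
CFT type. It has exactly nine irreducible modules up to isomorphism: the
three $\tau$-eigenspaces in each of $V_L$, $V_L(\tau)$ and $V_L(\tau^2)$.
Here $V_L(\tau^g)$ is the irreducible $\tau^g$-twisted $V_L$-module.
\end{theorem}

The main theorem of Tanabe and Yamada \cite{TY} is the case
$L=L_{C\times D}$, where $C$ is a $\tau$-invariant self-dual
$\Z_2\times\Z_2$-code of minimum weight at least $4$ and $D$ is a self-dual
ternary code. We deduce Theorem~\ref{main} from the following result.

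\begin{theorem}\label{general}
Let $V$ be a simple vertex operator algebra of CFT type, and let $\tau$ be
an automorphism of finite order $T$.
\begin{enumerate}
\item[(a)] If $V$ is $C_2$-cofinite, then so is $V^\tau$.
\item[(b)] Every admissible $V^\tau$-module embeds in
$\bigoplus_{g\in\Z/T}W_g$ for some admissible $\tau^g$-twisted $V$-modules
$W_g$.
\end{enumerate}
\end{theorem}

\paragraph{Previous proofs.}
The proof in \cite{TY} starts from a separate classification for the
lattice $\sqrt2A_2$ and computes fusion rules along a tower of extensions.
Miyamoto treated order-three lattice orbifolds in \cite{M1}, and proved
Theorem~\ref{general}(a) in \cite{M2}. Carnahan and Miyamoto \cite{CM}
proved that cyclic orbifolds of strongly rational algebras are regular,
and that their irreducible modules occur in twisted modules; see also
\cite{DRX}. For arbitrary finite groups, McRae \cite{Mc} reduced
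rationality to $C_2$-cofiniteness, which Riesen \cite{R} has now proved.
Sun and Yang \cite{SY} removed the self-duality hypothesis.

So Theorem~\ref{main} is known. The shortest earlier route that we know has
three stages. One proves $C_2$-cofiniteness \cite{M2,R}. One then applies
\cite{H} and the logarithmic tensor category theory of
Huang--Lepowsky--Zhang \cite{HLZ}, which rests on convergence and
associativity theorems for intertwining operators. Finally one shows that
the induced object $V\boxtimes M$ is a sum of twisted modules \cite{CM,Mc}.

\paragraph{What is new.}
Section~\ref{modules} replaces the second and third stages by a direct
argument, independent of the first. To our knowledge
Theorem~\ref{general}(b) is also new in this generality.

The idea is as follows. A $V^\tau$-module gives correlation functions for
fields of $V$, at first only as formal series near $z_1=\dots=z_k=1$. If a
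set $S$ of fields has total $\tau$-charge zero, its operator product lies in
$V^\tau$. Once poles are cleared, this forces
$D_S=\sum_{i\in S}z_i\partial_{z_i}$ to act diagonalizably with finitely
many eigenvalues, all integers. For $T=3$ and charges $1,1,1,-1$ we have
\[
3z_1\partial_{z_1}=D_{\{1,2,3\}}+2D_{\{1,4\}}-D_{\{2,4\}}-D_{\{3,4\}}.
\]
So the series are Laurent polynomials in the $z_i^{1/3}$. Expanding at
$z_i=0$ produces the twisted modules.

For (a) we use Riesen's method \cite{R} of translating invariant clusters
of fields and inserting auxiliary pairs. A short minimality argument
replaces his use of invariant theory, strong generation and associated
varieties. The proof of (b) uses the same two devices, with dilations in
place of translations. Its action of $V$ on functionals is modelled on
Li's regular representation \cite{Li} and its twisted version \cite{LS}.
Everything needed from these methods is proved below.

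Theorem~\ref{general} uses only textbook vertex algebra \cite{K,LL}. The
further inputs for Theorem~\ref{main} are stated in
Section~\ref{lattice}. They are the classical representation theory of
$V_L$ itself, and the fact that the nine listed modules are irreducible and
distinct. All of them predate \cite{TY}.

\section{Correlators}

Let $V$ and $\tau$ be as in Theorem~\ref{general}. For $r\in\Z/T$ put
$V^r=\{v:\tau v=e^{2\pi ir/T}v\}$. Let $A=V^0$, and let $\pi:V\to A$ be the
projection. A \emph{homogeneous} vector $u$ has both a weight $|u|$ and a
\emph{charge} $r$.

A weak $\tau^g$-twisted module $W$ carries fields
$Y(u,z)=\sum_{n\in gr/T+\Z}u_nz^{-n-1}$ for $u\in V^r$. They satisfy
$Y(\one,z)=1$, the truncation condition $u_nw=0$ for $n\gg0$, and the
Borcherds identity
\begin{multline}\label{borch}
\Res_{z_1}z_1^p\Bigl((z_1-z_2)^lY(u,z_1)Y(u',z_2)
 -(-z_2+z_1)^lY(u',z_2)Y(u,z_1)\Bigr)\\
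=\Res_x (z_2+x)^p\,x^l\,Y(Y(u,x)u',z_2)
\qquad(p\in gr/T+\Z,\ l\in\Z).
\end{multline}
It is \emph{admissible} if it has a grading
$W=\bigoplus_{\delta\in\frac1T\Z}W(\delta)$, bounded below, in which $u_n$
has degree $|u|-n-1$. An untwisted admissible module can be regraded by
$\Z_{\ge0}$. \emph{Rational} means that admissible modules are completely
reducible.

\paragraph{Pairs.}
Since $V$ is simple, $Y(u,x)v\ne0$ for $u,v\ne0$, and
$V=\operatorname{span}\{u_nb\}$ for every $b\neq0$ \cite[\S4.5]{LL}. By the
first fact, the charges that occur form a subgroup. It is all of $\Z/T$
because $\tau$ has order $T$. By the second fact and $V_0=\C\one$, for each
$r$ we can fix homogeneous $a\in V^r$ and $b\in V^{-r}$ with
\[
a_{h-1}b=\one,\qquad h=|a|+|b|.
\]
We call $(a,b)$ the \emph{pair of charge $r$}.

\paragraph{Lists.}
Let $\uu=(u_1,\dots,u_k)$ be a list of homogeneous vectors, of charges
$r_1,\dots,r_k$. Put
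\begin{gather*}
|\uu|=\sum_i|u_i|,\qquad N_{ij}=|u_i|+|u_j|,\qquad
\Delta_\uu=\prod_{i<j}(x_i-x_j)^{N_{ij}},\qquad
\kappa(\uu)=\deg\Delta_\uu-|\uu|,\\
Y_\uu(x)=\Delta_\uu\, Y(u_1,x_1)\cdots Y(u_k,x_k),\qquad
[\uu](x)=Y_\uu(x)\one .
\end{gather*}
We have $(u_i)_nu_j=0$ for $n\ge N_{ij}$, so the fields in $Y_\uu$ may be
reordered. Hence $Y_\uu(x)v\in V[[x]][x_1^{-1},\dots,x_k^{-1}]$ and
$[\uu]\in V[[x]]$. The grading gives
\begin{equation}\label{hom}
[\uu](tx)=t^{\kappa(\uu)+L(0)}[\uu](x).
\end{equation}
Associativity takes the form
\begin{equation}\label{assoc}
Y_\uu(y+x_1,\dots,y+x_k)=Y([\uu](x),y),
\end{equation}
expanded in nonnegative powers of the $x_i$. Indeed, each $x$-coefficient
on the left is a field local with all fields of $V$, and both sides send
$\one$ to $e^{yL(-1)}[\uu](x)$. They therefore agree by the uniqueness
theorem \cite[Theorem~4.4]{K}.

For $S\subset\{1,\dots,k\}$, let $S'$ be its complement, $\uu_S$ the sublist
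and $e_S\in\C^k$ the indicator vector. Moving the fields of $S$ to the left
and using \eqref{assoc}, we obtain in $V((y))[[x]]$
\begin{equation}\label{cluster}
[\uu](x+ye_S)=\pm\prod_{i\in S,\,j\in S'}(y+x_i-x_j)^{N_{ij}}\;
Y\bigl([\uu_S](x_S),y\bigr)\,[\uu_{S'}](x_{S'}).
\end{equation}
Call $S$ \emph{neutral} if $\sum_{i\in S}r_i=0$. In that case $[\uu_S]$ has
coefficients in $A$.

A pair satisfies $[a,b](y,y)=e^{yL(-1)}a_{h-1}b=\one$. So an appended pair
can be removed again:
\begin{equation}\label{collapse}
[\uu,a,b](x,y,y)=\prod_i(x_i-y)^{2|u_i|+h}\;[\uu](x).
\end{equation}

For $\psi$ in the full dual $V^*$, define the \emph{correlator}
$F_\psi(\uu)=\psi([\uu])/\Delta_\uu$. It is invariant under permutations of
the $(u_i,x_i)$. Its expansion in the field $\C((x_1))\cdots((x_k))$ is
$\psi(Y(u_1,x_1)\cdots Y(u_k,x_k)\one)$.

Call a list \emph{full} if every charge occurs at least three times.
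Appending three pairs of each charge makes any list full. Write
$\nu_S=\sum_{i\in S}\nu_i$.

\begin{lemma}\label{linear}
For a full list, the vectors $e_S$ with $S$ neutral span $\C^k$. If
$\nu\in\C^k$ and $\nu_S\in\Z$ for all neutral $S$, then there is
$g\in\Z/T$ with $\nu_i\in-gr_i/T+\Z$ for all $i$.
\end{lemma}

\begin{proof}
Let $\nu_1,\dots,\nu_k$ lie in any abelian group, with $\nu_S=0$ for all
neutral $S$. If $r_i=r_j$, choose $l\ne i,j$ of charge $-r_i$. Then
$\nu_i=-\nu_l=\nu_j$. So $\nu_i=\chi(r_i)$ for a function $\chi$ with
$\chi(-r)=-\chi(r)$. Three distinct indices of charges $r,s,-r-s$ show that
$\chi$ is a homomorphism. Taking the group to be $\C$ forces $\chi=0$, which
is the first claim. Taking $\C/\Z$ gives the second.
\end{proof}

\section{Translations: proof of Theorem \ref{general}(a)}

Fix $q>T$ such that $V_j\subset C_2(V)$ for all $j\ge q$. Suppose that
$A_n\not\subset C_2(A)$. We must bound $n$.

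Choose a nonzero functional $\phi$ on $A_n$ that kills $A_n\cap C_2(A)$.
Extend it to $V$ by zero on all other weights and charges. For $w\in A$ and
$j\ge2$ we have $w_{-j}A\subset C_2(A)$. Thus $\phi(Y(w,y)v)$ has no positive
powers of $y$ for any $v\in V$. By \eqref{hom}, $\phi([\uu])$ is a
homogeneous polynomial of degree $n+\kappa(\uu)$. By \eqref{cluster},
\begin{equation}\label{degree}
\deg_y\phi([\uu])(x+ye_S)\le\deg_y\Delta_\uu(x+ye_S)
\qquad\text{for neutral }S.
\end{equation}

Lists with $F_\phi(\uu)\ne0$ exist, since $\phi\ne0$. Call such a list
\emph{minimal} if $|\uu|$ is least possible. Take a minimal list $\uu$, delete
any multiples of $\one$ from it, and put $F=F_\phi(\uu)$.

\emph{(i) $F$ is a polynomial.} Consider
$\phi(Y(u_1,x_1)\cdots Y(u_k,x_k)\one)$. Interchanging adjacent fields
produces commutator terms in which $u_i,u_j$ are replaced by $(u_i)_lu_j$,
with $l\ge0$. These have smaller total weight, so they vanish. Each field can
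thus be moved next to $\one$, and no negative powers occur. A homogeneous
power series is a polynomial.

\emph{(ii) Every entry of every minimal list has weight less than $q$.}
The modes of $v_{-2}v'$ are sums of products of a mode of $v$ and a mode of
$v'$, and $|v|+|v'|<|v_{-2}v'|$. By minimality, no entry lies in $C_2(V)$.

\emph{(iii) Each charge occurs fewer than $q$ times in $\uu$.} Otherwise we
may assume that the last $q$ entries have the same charge. Any $T$ of them
form a neutral set $S$, and then $F(x+ye_S)=F(x)$ by (i) and \eqref{degree}.
Since $q>T$, these $e_S$ span the last $q$ coordinate directions. So $F$ is
independent of those variables, and
\[
F=\phi\bigl(Y(u_1,x_1)\cdots Y(u_{k-q},x_{k-q})w\bigr),\qquad
w=(u_{k-q+1})_{-1}\cdots(u_k)_{-1}\one .
\]
Thus $(u_1,\dots,u_{k-q},w)$ is minimal and $|w|\ge q$, contrary to (ii).

Append three pairs of each charge to $\uu$, obtaining a full list $\ww$ of
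length $k'$. By (ii) and (iii), its length and weights are bounded
independently of $n$. By \eqref{collapse}, $\phi([\ww])\ne0$.
Lemma~\ref{linear} gives a basis of $\C^{k'}$ consisting of vectors $e_S$
with $S$ neutral. By \eqref{degree}, $\phi([\ww])$ has degree at most
$\deg\Delta_\ww$ in each of the corresponding coordinates. Hence
$n+\kappa(\ww)\le k'\deg\Delta_\ww$, which bounds $n$. \qed

\section{Dilations: proof of Theorem \ref{general}(b)}\label{modules}

Put $z_i=1+x_i$, and from now on write correlators in the variables $z_i$.
For $\nu\in\C^k$, the \emph{monomial} $z^\nu$ is the binomial series
$\prod_i(1+x_i)^{\nu_i}$. Up to scalars, the monomials are exactly the joint
eigenvectors of the operators $D_i=z_i\partial_{z_i}$ on $\C[[x]]$. In
particular they are linearly independent.

Given a list, say that $z^\nu$ has \emph{type $g$} if $\nu_i\in-gr_i/T+\Z$
for all $i$. Let $\DD\subset V^*$ consist of those $\psi$ for which every
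$\psi([\uu])$ is a finite linear combination of monomials, each of some
type. Let $\DD_g\subset\DD$ be the subspace for which all these monomials
have type $g$.

Let $M=\bigoplus_{d\ge0}M(d)$ be an admissible $A$-module. For $m\in M(d)$
and $\mu\in M(d')^*$, extended by zero on the other degrees, define
\[
\phi_{\mu,m}(v)=\langle\mu,Y_M(\pi v,1)m\rangle\qquad(v\in V).
\]

\subsection*{Step 1. The correlators of $M$ are algebraic}

\begin{lemma}\label{key}
The functional $\phi=\phi_{\mu,m}$ lies in $\DD$. If $z^\nu$ occurs in
$\phi([\uu])$ and $S$ is neutral, then $\nu_S\ge\kappa(\uu_S)-d$.
\end{lemma}

\begin{proof}
Let $w\in A$ be homogeneous and $v\in V$. By commutativity and associativity
in $M$, the series
\begin{equation}\label{three}
\phi(Y(w,t-1)v),\qquad
\langle\mu,Y_M(\pi v,1)Y_M(w,t)m\rangle,\qquad
\langle\mu,Y_M(w,t)Y_M(\pi v,1)m\rangle
\end{equation}
are the expansions at $t=1,0,\infty$ of a single
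$R\in\C[t^{\pm1},(t-1)^{-1}]$. The coefficient of $t^j$ in
$t^{|w|}Y_M(w,t)$ raises degrees by $j$. So $t^{|w|}R$ has a pole of order at
most $d$ at $0$, and at most $d'$ at $\infty$. \emph{These bounds do not
depend on $w$ or $v$.}

Let $P=\phi([\uu])$ and let $S$ be neutral. In \eqref{cluster} put $y=t-1$,
and replace $x_i$ by $tx_i$ for $i\in S$. By \eqref{hom}, in
$\C((t-1))[[x]]$ we get
\[
P(tz_S,z_{S'})=\pm\, t^{\kappa(\uu_S)}
\prod_{i\in S,\,j\in S'}(tz_i-z_j)^{N_{ij}}\;
\phi\Bigl(Y\bigl(t^{L(0)}[\uu_S],t-1\bigr)[\uu_{S'}]\Bigr).
\]
Each $x$-coefficient on the right lies in $\C[t^{\pm1},(t-1)^{-1}]$. The left
side shows that it has no pole at $t=1$. It is therefore a Laurent
polynomial in $t$, with exponents in the fixed finite set
\[
J_S=\{j\in\Z:\ \kappa(\uu_S)-d\le j\le\kappa(\uu_S)+d'+\deg\Delta_\uu\}.
\]
Apply $\prod_{j\in J_S}(t\partial_t-j)$ and set $t=1$. With
$D_S=\sum_{i\in S}D_i$, the result is
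\[
\prod_{j\in J_S}(D_S-j)\,P=0 .
\]
The $D_S$ commute. Hence $P$ is a finite sum of joint eigenvectors of the
$D_S$, $S$ neutral, with eigenvalues in the sets $J_S$.

If $\uu$ is full, then by Lemma~\ref{linear} each $D_i$ is a linear
combination of these $D_S$. Each eigenvector is then a multiple of a monomial
$z^\nu$ with $\nu_S\in J_S$ for all neutral $S$. By Lemma~\ref{linear} again,
$z^\nu$ has a type. This proves both claims for full lists.

Finally, apply $\phi$ to \eqref{collapse} and compare the coefficients of the
highest power of $1+y$. This shows that every monomial of $\phi([\uu])$
arises from a monomial of $\phi([\uu,a,b])$ by deleting the last two
variables. Both claims therefore pass from $(\uu,a,b)$ to $\uu$, and so hold
for all lists.
\end{proof}

\subsection*{Step 2. Vertex operators on $\DD$}

For $\psi\in\DD$ and homogeneous $u,v$, we have
\[
\psi(Y(u,z-1)v)=F_\psi(u,v)(z,1)\in\C[z^{\pm1/T},(z-1)^{-1}].
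\]
Define $u_n\psi\in V^*$, for $n\in\frac1T\Z$, by letting
$\sum_n(u_n\psi)(v)z^{-n-1}$ be the expansion of this function at $z=0$.
Write $Y(u,z)\psi=\sum_nu_n\psi\,z^{-n-1}$. Clearly $Y(\one,z)=1$. On $\DD_g$,
a vector of charge $r$ has nonzero modes only for $n\in gr/T+\Z$.

\begin{lemma}\label{ops}
The operators $u_n$ preserve $\DD$ and each $\DD_g$. If $u$ has charge $1$ and
$n\in g/T+\Z$, then $u_n\DD\subset\DD_g$. Moreover,
\begin{equation}\label{expand}
\bigl(Y(u_1,z_1)\cdots Y(u_k,z_k)\psi\bigr)(v)=F_\psi(\uu,v)(z_1,\dots,z_k,1),
\end{equation}
where the right side is expanded in $1>|z_1|>\dots>|z_k|>0$.
\end{lemma}

\begin{proof}
Give $u$ the variable $z$, and consider
\[
G=\Delta_\uu F_\psi(u,\uu)=\frac{\psi([u,\uu])}{\prod_i(z-z_i)^{|u|+|u_i|}}.
\]
Its Taylor series in the $x_i$ is $\psi(Y(u,z-1)[\uu])$. Each
$z-z_i=z-1-x_i$ is a unit in $\C[[z^{1/T},x]]$. So Taylor expansion in the
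$x_i$ commutes with expansion at $z=0$. Hence $(u_n\psi)([\uu])$ is the
coefficient of $z^{-n-1}$ in the expansion of $G$ at $z=0$.

This coefficient is a finite linear combination of monomials. Each comes from
a monomial of $\psi([u,\uu])$ whose $z$-exponent lies in $-n+\Z$, by deleting
$z$ and shifting the other exponents by integers. This proves the first two
assertions. Dividing by $\Delta_\uu$, we see that
$\sum_nF_{u_n\psi}(\uu)z^{-n-1}$ is the expansion of $F_\psi(u,\uu)$ at $z=0$.
Iteration gives \eqref{expand}.
\end{proof}

Let $I$ be the set of all homogeneous $\mu$, and put
$\phi_m=(\phi_{\mu,m})_{\mu\in I}\in\DD^I$. The operators $u_n$ act on $\DD^I$
componentwise. The first two series in \eqref{three} show that
\begin{equation}\label{map}
w_n\phi_m=\phi_{w_nm}\qquad(w\in A).
\end{equation}
The map $m\mapsto\phi_m$ is injective, since
$\phi_{\mu,m}(\one)=\langle\mu,m\rangle$.

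\subsection*{Step 3. A lower bound}

A \emph{word} is an expression $(u_1)_{n_1}\cdots(u_k)_{n_k}\phi_m$ with
homogeneous $u_i$ and $m\in M(d)$. Its charge is $\sum r_i$, and its degree is
$d+\sum(|u_i|-n_i-1)$.

\begin{lemma}\label{bound}
All words of sufficiently negative degree vanish.
\end{lemma}

\begin{proof}
First suppose that $\sum r_i=0$. Apply Lemma~\ref{key} to the list $(\uu,v)$
and the set $S=\{1,\dots,k\}$. It shows that for $\psi=\phi_{\mu,m}$, every
term of \eqref{expand} has total degree at least
$\kappa(\uu)-d-\deg\Delta_\uu=-|\uu|-d$. So words of charge $0$ and negative
degree vanish.

Now let $\psi$ be a word of charge $r$ and degree $\delta$. Let
$\ww=(a,b,\dots,a,b)$ consist of $T-1$ copies of the pair of charge $r$, and
put
\[
H=\Delta_\ww(z)\,Y(w_1,z_1)\cdots Y(w_{2T-2},z_{2T-2})\psi .
\]
By \eqref{expand}, each component of $H$, evaluated at $v$, is the expansion
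of $\Delta_\ww F_\psi(\ww,v)(z,1)$ at $z=0$. This function has no poles at
$z_i=z_j$. So the fields in $H$ may be reordered, and we may set
$z_{2l-1}^{1/T}=z_{2l}^{1/T}=s_l^{1/T}$. By \eqref{collapse}, this
specialization gives
\begin{equation}\label{special}
H\big|_{z_{2l-1}=z_{2l}=s_l}=Q(s)\,\psi,\qquad
Q=\prod_{l<l'}(s_l-s_{l'})^{4h}.
\end{equation}

Split $\ww$ into $T$ blocks of charge $-r$: each $b$ by itself, and all the
$a$'s together. Let the fields of one block $B$ act first. They produce words
of charge $0$. By the first paragraph, every term of $H$ therefore has degree
at least $-\delta-|\ww_B|$ in the variables of $B$. Summing over the blocks,
every term has total degree at least $-T\delta-|\ww|$. If $\psi\ne0$, then
\eqref{special} gives $T\delta\ge-|\ww|-\deg Q$. There are only finitely many
$r$, so the lemma follows.
\end{proof}

\subsection*{Step 4. The twisted modules}

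Let $W(\delta)\subset\DD^I$ be the span of the words of degree $\delta$. Form
the external direct sums
\[
W=\bigoplus_\delta W(\delta),\qquad
W_g=\bigoplus_\delta\bigl(W(\delta)\cap\DD_g^I\bigr).
\]
The operator $u_n$ acts on these with degree $|u|-n-1$. By Lemma~\ref{bound}
the gradings are bounded below, so the truncation condition holds. By
\eqref{map}, $M$ embeds in $W$ compatibly with the action of $A$. Two things
remain to be checked.

\emph{$W=\bigoplus_gW_g$.} Let $(a,b)$ be the pair of charge $1$, and let
$\psi\in W(\delta)$. As in \eqref{special}, the fields in
$(z_1-z_2)^hY(a,z_1)Y(b,z_2)\psi$ may be interchanged, and setting $z_1=z_2$
gives $\psi$. By truncation, the exponents of both variables in this series
are bounded below. Taking the constant term thus writes $\psi$ as a finite
linear combination of the vectors $a_nb_{h-2-n}\psi\in W(\delta)$. By
Lemma~\ref{ops}, each of these lies in some $\DD_g^I$.

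To see that the sum is direct, suppose $\sum_g\psi_g=0$ with
$\psi_g\in\DD_g$. For the list $(v,a,b)$, the exponent belonging to $a$
determines the type of a monomial. So every $\psi_g([v,a,b])$ vanishes, and
$\psi_g(v)=0$ by \eqref{collapse}.

\emph{The Borcherds identity holds on $W_g$.} We check it on a component
$\psi\in\DD_g$, evaluated at a homogeneous $v$. Put
$f(z_1,z_2)=F_\psi(u,u',v)(z_1,z_2,1)$. By \eqref{expand}, the two products in
\eqref{borch} are the expansions of $f$ in $|z_2|<|z_1|<1$ and in
$|z_1|<|z_2|<1$. By \eqref{assoc}, its Laurent expansion at $z_1=z_2$ is
\[
f(z_2+x,z_2)=\psi\bigl(Y(Y(u,x)u',z_2-1)v\bigr).
\]
Expanding each $x$-coefficient at $z_2=0$ gives, by definition,
$(Y(Y(u,x)u',z_2)\psi)(v)$. Since $\psi\in\DD_g$, the function
$z_1^p(z_1-z_2)^lf$ is rational in $z_1$. Its only possible poles in
$|z_1|<1$ are $0$ and $z_2$. So \eqref{borch} is the residue theorem.

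Thus each $W_g$ is an admissible $\tau^g$-twisted $V$-module, and $M$ embeds
in $\bigoplus_gW_g$. \qed

\section{Proof of Theorem \ref{main}}\label{lattice}

Let $L$ and $\tau$ be as in Theorem~\ref{main}. We use three classical facts.

\begin{enumerate}
\item[(F1)] $V_L$ is simple, of CFT type and $C_2$-cofinite. Every admissible
$V_L$-module is a direct sum of copies of $V_L$ \cite{D,DLM1,DLM2}.

\item[(F2)] For $\sigma=\tau,\tau^2$, every admissible $\sigma$-twisted
$V_L$-module is a direct sum of copies of a single irreducible ordinary
twisted module $V_L(\sigma)$ \cite{Le,BK}.

\item[(F3)] Let $V$ be simple and $\tau$ of order $T$. Take finitely many
inequivalent irreducible ordinary modules twisted by powers of $\tau$.
Suppose each has an action of $\langle\tau\rangle$ with
$\tau Y(v,z)\tau^{-1}=Y(\tau v,z)$. Then their $\tau$-eigenspaces, $T$ in each
module, are nonzero, irreducible and pairwise inequivalent
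$V^\tau$-modules \cite[Theorem~2]{MT}.
\end{enumerate}

Since \cite{BK} is written for modules with finite-dimensional weight spaces,
we recall why (F2) holds for any admissible $W$. As $\sigma$ fixes no nonzero
vector of $\C\otimes L$, the twisted Heisenberg algebra has no zero modes.
Hence $W=\mathcal F\otimes\Omega$, where $\mathcal F$ is its Fock space
\cite[Theorem~1.7.3]{FLM}, and $L(0)$ acts on $\mathcal F$ alone. The
commutators with the Heisenberg modes and with $L(0)$ give
$Y(e^\alpha,z)=E_\alpha(z)\otimes U_\alpha$. Here $E_\alpha(z)$ is the standard
twisted vertex operator on $\mathcal F$, and
$U_\alpha\in\operatorname{End}\Omega$. Associativity and the twisting condition
give $U_0=1$ and
\[
U_\alpha U_\beta\in\C^\times U_{\alpha+\beta},\qquad
U_{\sigma\alpha}\in\C^\times U_\alpha,\qquad
U_\alpha U_\beta
=e^{\pm2\pi i\langle(1-\sigma)^{-1}\alpha,\beta\rangle}U_\beta U_\alpha ,
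\]
with scalars independent of $W$. These computations
\cite[\S\S4.2--4.3]{BK} do not involve $\dim\Omega$. A nonzero $W$ exists
\cite{Le}, so the relations define a twisted group algebra of the finite group
$L/(1-\sigma)L$. Its commutator form is nondegenerate because $L$ is
unimodular. It is therefore a matrix algebra, and (F2) follows. A scalar
multiple of $e^{-2\pi iL(0)}$ has order $3$ on $V_L(\sigma)$ and implements
$\sigma$. This gives the action of $\langle\tau\rangle$ required in (F3).

\begin{proof}[Proof of Theorem \ref{main}]
The algebra $V_L^\tau$ is clearly of CFT type. It is $C_2$-cofinite by (F1)
and Theorem~\ref{general}(a). By (F3), the nine eigenspaces are irreducible and
inequivalent. One of them is $V_L^\tau$, which is therefore simple.

Let $M$ be an admissible $V_L^\tau$-module. By Theorem~\ref{general}(b), (F1)
and (F2), it embeds in a direct sum of copies of the nine irreducible modules.
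So $M$ is itself such a direct sum. The summands can be chosen graded. Indeed,
$L(0)$ minus the degree operator is a diagonalizable module endomorphism of
$M$, and inside each of its eigenspaces every submodule is graded. Hence
$V_L^\tau$ is rational, and the list of nine modules is complete.
\end{proof}

\paragraph{The lattices of Tanabe and Yamada.}
Let $K=\sqrt2A_2$, so that $K^*/K\cong\Z_2^2\times\Z_3$. The lattice
$L=L_{C\times D}$ of \cite{TY} is the preimage of $C\times D$ in
$(K^*)^{\oplus\ell}$. The isometry $\tau$ rotates each summand through $2\pi/3$.
It acts trivially on the $\Z_3$-parts and preserves $C$, so it preserves $L$.
The pairings that define the dual codes are the $2$-part and the $3$-part of
the discriminant pairing. Thus $C=C^\perp$ and $D=D^\perp$ give $L=L^*$.
Finally, $1+\tau+\tau^2=0$ gives
$\langle\alpha,\alpha\rangle=-2\langle\alpha,\tau\alpha\rangle\in2\Z$, so $L$ is
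even.

Theorem~\ref{main} therefore applies. By (F2), its nine modules are those
denoted $V_{L_{C\times D}}(\varepsilon)$ and
$V^{T,\mathbf 0}_{L_{C\times D}}(\tau^i)[\varepsilon]$ in \cite{TY}. This proves
the main theorem of \cite{TY} in full, without the hypothesis on the minimum
weight of $C$.

\end{document}
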